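\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\IPS}{\mathrm{IPS}}
\newcommand{\LINp}{\mathrm{IPS}_{\mathrm{LIN}'}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\relrk}{\operatorname{relrk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}

\title{Lower Bounds for the Ideal Proof System from Cauchy Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
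\maketitle

\begin{abstract}
We give a short proof of the lower bounds of Behera, Limaye, Ramanathan, and
Srinivasan (ICALP 2025) for the Ideal Proof System (IPS) in positive
characteristic. These bounds concern sparse refutations, read-once oblivious
branching programs, multilinear formulas, and multilinear refutations of
constant depth.

The original argument proves a degree lower bound for a random Subset Sum
instance and then converts degree into size, separately for each model. We need
neither step. If a linear form $L$ has distinct subset sums, then the table of
values of $1/(L-\beta)$ is a Cauchy matrix under every partition of the
variables, and so it has full rank. All the bounds follow from this
observation, together with the same general circuit lower bounds that the
original proof invokes.

The resulting statements are also stronger. For each of the four models, the
hard instance can be taken to be a single linear equation.
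\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Propositional Proof Systems.}
Proof complexity asks how long a certificate of unsatisfiability has to be.
By the work of Cook and Reckhow~\cite{CR79}, superpolynomial lower bounds for
all proof systems would separate NP from coNP. In an algebraic proof system,
such as Nullstellensatz~\cite{BIKPP96}, the constraints are polynomial
equations and the certificate is a polynomial identity. This paper is about
systems that charge for the circuit size of that identity.

\subsection{Ideal Proof Systems}

A polynomial $f(x_1,\dots,x_n)$ has no root in $\{0,1\}^n$ exactly when
\[
A\cdot f+\sum_{i=1}^n B_i\cdot(x_i^2-x_i)=1
\]
for some polynomials $A,B_1,\dots,B_n$. The Ideal Proof System of Grochow and
Pitassi~\cite{GP18} writes such a certificate as an algebraic circuit.
Restricting the circuit gives a fragment of the system. Forbes, Shpilka,
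Tzameret, and Wigderson~\cite{FSTW21} proved lower bounds for several fragments
in characteristic zero. Govindasamy, Hakoniemi, and Tzameret~\cite{GHT22} added
a lower bound for multilinear refutations of constant depth.

\subsection{Motivation}

Positive characteristic matters because constant-depth $\IPS$ over $\F_p$
simulates $\mathrm{AC}^0[p]$-Frege~\cite{GP18}. Behera, Limaye, Ramanathan, and
Srinivasan~\cite{BLRS25} carried the bounds of~\cite{FSTW21,GHT22} over to
large fields of every characteristic. They did so by proving a new degree lower
bound and inserting it into the earlier arguments. A complete proof along these
lines is therefore spread over three papers.

Those earlier arguments were built for instances with $0/1$ coefficients. Such
an instance takes few values, and gadgets are needed to produce high rank. The
instances of~\cite{BLRS25} take their coefficients from a large field. We show
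that these coefficients produce high rank on their own.

\subsection{Our Results}

\begin{definition}[$\IPS$ refutations \cite{GP18,FSTW21,GHT22}]
Let $f\in\K[x_1,\dots,x_n]$ have no Boolean root. An \emph{$\IPS$ refutation}
of $f$ is a circuit $C(\x,t_0,t_1,\dots,t_n)$ over $\K$ with
\[
C(\x,0,\mathbf 0)=0
\qquad\text{and}\qquad
C(\x,f,x_1^2-x_1,\dots,x_n^2-x_n)=1 .
\]
It is an \emph{$\LINp$ refutation} if its degree in $t_0$ is at most one. It is
a \emph{multilinear $\LINp$ refutation} if moreover $C(\x,t_0,\mathbf 0)$ is a
multilinear polynomial. A prefix such as ``roABP-'' names the model in which
$C$ is written.
\end{definition}

\paragraph{Algebraic models of computation.}
The size of a circuit is its number of wires. Its \emph{product-depth} is the
largest number of product gates on a path. A \emph{sparse} representation is a
sum of monomials. In a \emph{multilinear formula} every gate computes a
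multilinear polynomial. A \emph{read-once oblivious algebraic branching
program} (roABP) is a layered graph with one layer of edges for each variable,
labelled by univariate polynomials in that variable. It computes the sum, over
all source-to-sink paths, of the product of the labels. Its \emph{width} is the
largest number of vertices in a layer.

\paragraph{Conventions.}
Throughout, $q=p^k$ for an arbitrary prime $p$, $\K$ is any proper extension of
$\F_q$ (for example $\F_{q^2}$), and $\beta$ is any element of
$\K\setminus\F_q$. As in~\cite{BLRS25}, this ensures that $\varphi-\beta$ has
no Boolean root whenever $\varphi\in\F_q[\x]$. Logarithms are to base two
unless marked otherwise. No implied constant depends on the field.

\subsubsection{Lower Bounds for Linear Instances}

\begin{theorem}[Sparse, roABP and multilinear-formula refutations]
\label{thm:linear}
Let $m$ be even and $q>3^{m-1}$. There is a linear form
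$L\in\F_q[x_1,\dots,x_m]$ with the following properties.
\begin{enumerate}
\item[(a)] Every sparse-$\LINp$ refutation of $L-\beta$ has at least $2^{m/2}$
monomials.
\item[(b)] Every roABP-$\LINp$ refutation of $L-\beta$, in any variable order,
has width at least $2^{m/2}$.
\item[(c)] Every multilinear-formula-$\IPS$ refutation of $L-\beta$ has size
$m^{\Omega(\log m)}$. If its product-depth is $\Delta=o(\log m/\log\log m)$,
then it has size $m^{\Omega((m/\log m)^{1/\Delta}/\Delta^2)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Multilinear constant-depth refutations]
\label{thm:depth}
Let $n$ be large enough and $q\ge 2^{(\log n)^{3/2}}$. There is a linear form
$L$ over $\F_q$ in at most $n$ variables such that, for
$1\le\Delta\le\frac14\log\log\log n$, every multilinear $\LINp$ refutation of
$L-\beta$ of product-depth $\Delta$ has size at least
\[
n^{(\log n)^{2^{-8\Delta}}}.
\]
\end{theorem}

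\subsubsection{Lower Bounds for the Lifted Instances}

The instances in~\cite{BLRS25} are the following, with indices in $[n]$:
\begin{align*}
f_1&=\sum_i\alpha_ix_i-\beta, &
f_2&=\sum_i\alpha_ix_iy_i-\beta,\\
f_3&=\sum_{i<j}\alpha_{ij}z_{ij}x_ix_j-\beta, &
f_4&=\sum_{i<j<l<r}\alpha_{ijlr}z_{ijlr}x_ix_jx_lx_r-\beta .
\end{align*}
Each of them restricts to a linear equation. This yields the main result
of~\cite{BLRS25}.

\begin{theorem}[{\cite[Theorems 1.3--1.6]{BLRS25}}]
\label{thm:main}
Fix $c>0$ and let $n$ be large enough. Assume $q\ge2^{cn}$ in items 1--3, and
$q\ge2^{c(\log n)^2}$ in item 4. The coefficients $\alpha$ can be chosen in
$\F_q$ so that the following hold.
\begin{enumerate}
\item Sparse-$\LINp$ refutations of $f_1$ have size $2^{\Omega(n)}$.
\item roABP-$\LINp$ refutations of $f_2$ and of $f_3$, in any variable order,
have width $2^{\Omega(n)}$.
\item Multilinear-formula-$\IPS$ refutations of $f_3$ have size
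$n^{\Omega(\log n)}$. At product-depth $\Delta=o(\log n/\log\log n)$ they have
size $n^{\Omega((n/\log n)^{1/\Delta}/\Delta^2)}$.
\item Multilinear $\LINp$ refutations of $f_4$ of product-depth $\Delta$ have
size at least $n^{(\log n)^{\exp(-O(\Delta))}}$. For constant $\Delta$ this is
$n^{\omega(1)}$.
\end{enumerate}
\end{theorem}

For $f_2$, the bound in~\cite{BLRS25} covers only the orders that read $\x$
before $\y$. The technical section of that paper also states two width bounds
in the exact form $2^n$, and we recover these in Appendix~\ref{app:exact}. The
upper bounds of~\cite{BLRS25} are separate results, which we do not revisit.

\subsection{Proof Techniques}

We start, as~\cite{BLRS25} does, from the functional method of~\cite{FSTW21}.
A refutation of $L-\beta$ contains a polynomial $g$ that equals $1/(L-\beta)$
on the Boolean cube, and it suffices to show that $g$ is hard to compute.

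\paragraph{The earlier route.}
In~\cite{BLRS25}, one first shows that $g$ has full degree for a random $L$ and
for all its restrictions. The proof isolates a monomial in a product of $2^n-1$
linear forms, and then applies the polynomial identity lemma and a union bound.
Degree is then turned into size. Sparsity uses random restrictions. roABPs and
multilinear formulas use gadgets, leading monomials, and rank over a function
field. Constant depth uses the knapsack polynomial of~\cite{GHT22} and the
analysis of its leading monomials.

\paragraph{Sparse polynomials, roABPs and multilinear formulas.}
We use none of these steps. Split the variables into two parts, so that
$L=L_1(\uu)+L_2(\vv)$. On Boolean inputs,
\[
g(\mathbf a,\mathbf b)=\frac1{L_1(\mathbf a)+L_2(\mathbf b)-\beta}.
\]
If $L$ has distinct subset sums, then this is a Cauchy matrix. It has full rank
in every characteristic, and for all partitions at once.

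\paragraph{Constant depth.}
Here the relevant rank is that of a matrix of \emph{coefficients} of
set-multilinear monomials, whereas we understand the \emph{values} of $g$. One
multiplication passes from one to the other. If $g$ is multilinear and
$X_1,\dots,X_d$ are disjoint blocks of variables, then the set-multilinear
coefficients of $g\cdot\prod_i(1+\sum_{x\in X_i}x)$ are values of $g$. The
matrix is again a Cauchy matrix.

\paragraph{External results.}
The sparse and roABP bounds are proved from scratch. The other two use three
general theorems on circuits (Theorems~\ref{thm:ry}, \ref{thm:lst}
and~\ref{thm:forbes}). These theorems do not involve proof systems or Subset
Sum, and the proof in~\cite{BLRS25} relies on all three as well.

\subsection{Related Work}

Bounding coefficient rank by evaluation rank is standard; see
\cite{Nis91,FS13,FSTW21}. The plan of applying the measure of Limaye,
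Srinivasan, and Tavenas~\cite{LST21} to a set-multilinear polynomial extracted
from a refutation is due to~\cite{GHT22}. The nonsingularity of Cauchy matrices
is classical~\cite{Cau41}, and the greedy construction of distinct subset sums
is folklore. Our contribution is to apply these two facts to refutations, along
with the multiplication step above. We are not aware of an earlier use of
Cauchy matrices for these bounds.

Elbaz, Govindasamy, Lu, and Tzameret~\cite{EGLT25} prove a multilinear
constant-depth bound over fixed finite fields of characteristic at least five,
a regime that we do not reach. Their proof also goes through a degree bound and
a knapsack polynomial. Further functional lower bounds appear
in~\cite{HLT24,CGMS25,BHLS26}, and roABP lower bounds for CNF formulas
in~\cite{HLT26}. Linear instances with large coefficients were studied by
Alekseev, Grigoriev, Hirsch, and Tzameret~\cite{AGHT20}, who gave a conditional
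lower bound for general $\IPS$; see Remark~\ref{rem:bvp}.

\subsection{Preliminaries}

Call a polynomial $g$ an \emph{inverse} of $f$ if $fg=1$ at every Boolean
point. Note that substituting constants for variables increases none of our
measures of size, width or depth, and preserves multilinearity.

\begin{lemma}[Functional method \cite{FSTW21}]
\label{lem:functional}
If $C$ is an $\LINp$ refutation of $f$, then $g=C(\x,1,\mathbf 0)$ is an
inverse of $f$. If the refutation is multilinear, then so is $g$.
\end{lemma}

\begin{proof}
The polynomial $C(\x,t_0,\mathbf 0)$ has degree at most one in $t_0$ and
vanishes at $t_0=0$, so it equals $t_0\,g(\x)$. At a Boolean point $\mathbf a$
we get $1=C(\mathbf a,f(\mathbf a),\mathbf 0)=f(\mathbf a)g(\mathbf a)$.
\end{proof}

Given a partition $(\uu,\vv)$ of the variables, consider the matrix whose rows
are the monomials in $\uu$, whose columns are the monomials in $\vv$, and whose
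entries are the coefficients in $g$ of their products. Write
$\rank_{\uu|\vv}(g)$ for its rank. Equivalently, $\rank_{\uu|\vv}(g)$ is the
least $r$ for which one can write
\begin{equation}\label{eq:split}
g=\sum_{j=1}^r P_j(\uu)\,Q_j(\vv).
\end{equation}

\section{Lower Bounds from Cauchy Matrices}

\subsection{Rank Lower Bound in Any Characteristic}

We begin with the two classical facts, and include their proofs.

\begin{lemma}[Cauchy matrices]
\label{lem:cauchy}
Let $a_1,\dots,a_r\in\K$ be distinct.
\begin{enumerate}
\item[(i)] If $c_1,\dots,c_r\in\K$ are not all zero, then $\sum_i c_i/(a_i+T)$
has fewer than $r$ zeros in $\K\setminus\{-a_1,\dots,-a_r\}$.
\item[(ii)] If $b_1,\dots,b_s\in\K$ are distinct and no $a_i+b_j$ equals
$\beta$, then the matrix $\bigl(1/(a_i+b_j-\beta)\bigr)_{i,j}$ has rank
$\min(r,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numerator $\sum_i c_i\prod_{l\ne i}(a_l+T)$ has degree less than $r$. It is
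nonzero at $T=-a_i$ whenever $c_i\neq0$. This proves (i). For (ii), assume
$r\le s$ by symmetry. A dependence among the rows would give a function as in
(i) with the $s\ge r$ zeros $T=b_j-\beta$.
\end{proof}

\begin{lemma}[Distinct subset sums]
\label{lem:sums}
If $q>3^{m-1}$, then there are $\gamma_1,\dots,\gamma_m\in\F_q$ whose $2^m$
subset sums are distinct.
\end{lemma}

\begin{proof}
Choose each $\gamma_i$ in turn, avoiding the at most $3^{i-1}$ elements
$\sum_{j<i}\varepsilon_j\gamma_j$ with $\varepsilon_j\in\{-1,0,1\}$. If two
different subsets had the same sum, then the largest index in their symmetric
difference would violate this rule.
\end{proof}

For Theorem~\ref{thm:linear} we take $L=\sum_{i=1}^m\gamma_ix_i$, with the
$\gamma_i$ from Lemma~\ref{lem:sums}.

\begin{lemma}[Full rank for every partition]
\label{lem:rank}
Let $g$ be any inverse of $L-\beta$. Then $\rank_{\uu|\vv}(g)\ge2^{m/2}$ for
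every partition $(\uu,\vv)$ of the variables into equal halves.
\end{lemma}

\begin{proof}
Write $L=L_1(\uu)+L_2(\vv)$. Both $L_1$ and $L_2$ are injective on
$\{0,1\}^{m/2}$. By Lemma~\ref{lem:cauchy}(ii), the matrix
\[
\bigl(g(\mathbf a,\mathbf b)\bigr)_{\mathbf a,\mathbf b\in\{0,1\}^{m/2}}
=\left(\frac1{L_1(\mathbf a)+L_2(\mathbf b)-\beta}\right)_{\mathbf a,\mathbf b}
\]
has rank $2^{m/2}$. An expression \eqref{eq:split} writes this matrix as a sum
of $r$ matrices of rank at most one, so $r\ge2^{m/2}$.
\end{proof}

In the next three subsections, $C$ is a refutation of $L-\beta$ in the model at
hand, and $g=C(\x,1,\mathbf 0)$.

\subsection{Sparse-$\LINp$ Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(a)]
For any partition, the expansion of $g$ into monomials has the form
\eqref{eq:split}. By Lemmas~\ref{lem:functional} and~\ref{lem:rank}, $g$ has at
least $2^{m/2}$ monomials, and hence so does $C$.
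\end{proof}

\subsection{roABP-$\LINp$ Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(b)]
Let $\uu$ be the first $m/2$ of the $x$-variables read by the program, and let
$\vv$ be the rest. Substitute $t_0=1$ and $t_1=\dots=t_m=0$. Now group the
paths by the vertex they reach just after the last variable of $\uu$ is read.
This gives an expression \eqref{eq:split} for $g$ with one term for each vertex
of that layer. By Lemmas~\ref{lem:functional} and~\ref{lem:rank}, the layer has
at least $2^{m/2}$ vertices.
\end{proof}

\subsection{Multilinear-formula-$\IPS$ Lower Bound}

We use the theorem of Raz and of Raz and Yehudayoff. The statement below
is~\cite[Theorem 3.13]{FSTW21} in the case of no auxiliary variables.

\begin{theorem}[\cite{Raz09,RY09}]
\label{thm:ry}
Over any field, let $g$ be a multilinear polynomial in $m$ variables with
$\rank_{\uu|\vv}(g)\ge2^{m/2}$ for every partition into equal halves. Then
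multilinear formulas for $g$ have size $m^{\Omega(\log m)}$. Those of
product-depth $\Delta=o(\log m/\log\log m)$ have size
$m^{\Omega((m/\log m)^{1/\Delta}/\Delta^2)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(c)]
A multilinear formula has degree at most one in $t_0$, so $C$ is an $\LINp$
refutation. Thus $g$ is an inverse of $L-\beta$, computed by a multilinear
formula that is no larger and no deeper than $C$. By Lemma~\ref{lem:rank},
Theorem~\ref{thm:ry} applies to $g$.
\end{proof}

\begin{remark}\label{rem:bvp}
We used only that $L$ has distinct subset sums and that none of them equals
$\beta$. So in characteristic zero, the conclusions of Theorem~\ref{thm:linear}
hold for the Binary Value Principle $\sum_{i=1}^m2^{i-1}x_i+1$
of~\cite{AGHT20}.
\end{remark}

\subsection{Constant-depth Multilinear $\LINp$ Lower Bound}

We recall the measure of~\cite{LST21}. Let $w=(w_1,\dots,w_d)$ be a sequence of
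nonzero integers, and let $X_1,\dots,X_d$ be disjoint blocks of variables with
$|X_i|=2^{|w_i|}$. A monomial is \emph{set-multilinear} over a set of blocks if
it is a product of one variable from each of them. The \emph{set-multilinear
part} of a polynomial consists of its terms that are set-multilinear over all
$d$ blocks. A circuit is set-multilinear if, at each gate, all monomials are
set-multilinear over one set of blocks.

Let $P$ be set-multilinear over all $d$ blocks, and let $M_w(P)$ be its
coefficient matrix. The rows are the set-multilinear monomials over the blocks
with $w_i>0$, and the columns are those over the blocks with $w_i<0$. If this
matrix has $R$ rows and $R'$ columns, put
\[
\relrk_w(P)=\frac{\rank M_w(P)}{\sqrt{RR'}} .
\]
The next two theorems hold over every field.

\begin{theorem}[{\cite[Claim 16]{LST21}}]
\label{thm:lst}
Let $h\ge10d$, and let every $w_i$ be either $\lfloor h/\sqrt2\rfloor$ or $-h$.
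If $P$ has a set-multilinear formula of size $S$ and product-depth at most
$\Gamma$, where $\Gamma\ge1$, then
\[
\relrk_w(P)\le S\cdot2^{-h\,d^{1/(2^\Gamma-1)}/20}.
\]
\end{theorem}

\begin{theorem}[{\cite[Corollary 27]{For24}}]
\label{thm:forbes}
If a polynomial in $X_1\cup\dots\cup X_d$ has a circuit of size $s$ and
product-depth $\Delta$, then its set-multilinear part has a set-multilinear
circuit of size $(s\,d^d)^{O(1)}$ and product-depth at most $2\Delta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
\emph{The instance.}
Let $h=\lfloor\frac12\log n\rfloor$ and $d=\lfloor\sqrt h\rfloor$, so that
$h\ge10d$ for large $n$. Following~\cite{LST21}, set
$w_i=\lfloor h/\sqrt2\rfloor$ if $w_1+\dots+w_{i-1}\le0$, and $w_i=-h$
otherwise. Then every partial sum lies in $[-h,h]$. The blocks contain at most
$d\,2^h\le n$ variables in total.

Since $3^{dh}\le2^{(\log n)^{3/2}}\le q$, Lemma~\ref{lem:sums} provides
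$\sum_i|w_i|$ elements of $\F_q$ with distinct subset sums. Divide them into
groups of sizes $|w_1|,\dots,|w_d|$. Define $L$ by giving the $2^{|w_i|}$
variables of $X_i$, as coefficients, the $2^{|w_i|}$ subset sums of the $i$th
group.

For a multilinear monomial $\mu$, let $\wt(\mu)$ be the sum of the coefficients
in $L$ of its variables. Different set-multilinear monomials over the same
blocks select different subsets of our elements. Hence they have different
weights.

\medskip\noindent\emph{The rank.}
Take a multilinear $\LINp$ refutation of $L-\beta$ of size $s$ and
product-depth $\Delta$. Let $g$ be the multilinear inverse given by
Lemma~\ref{lem:functional}, and let $P$ be the set-multilinear part of
\[
G=g\cdot\prod_{i=1}^d\Bigl(1+\sum_{x\in X_i}x\Bigr).
\]

\begin{claim}\label{claim:values}
Let $\mu$ be set-multilinear over all $d$ blocks. Its coefficient in $P$ is
$1/(\wt(\mu)-\beta)$.
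\end{claim}

\begin{proof}
Every divisor of $\mu$ has coefficient $1$ in the product over $i$. So the
coefficient of $\mu$ in $G$ is the sum of the coefficients in $g$ of all the
divisors of $\mu$. Since $g$ is multilinear, this sum is the value of $g$ at
the point where the variables of $\mu$ are $1$ and all others are $0$. At that
point $L$ equals $\wt(\mu)$.
\end{proof}

The entry of $M_w(P)$ in row $\mu$ and column $\nu$ is therefore
$1/(\wt(\mu)+\wt(\nu)-\beta)$. By Lemma~\ref{lem:cauchy}(ii) the matrix has
full rank, and so
\begin{equation}\label{eq:relrk}
\relrk_w(P)=\frac{\min(R,R')}{\sqrt{RR'}}=2^{-|w_1+\dots+w_d|/2}\ge2^{-h/2}.
\end{equation}

\medskip\noindent\emph{The size.}
The polynomial $G$ has a circuit of size $s+O(n)$ and product-depth at most
$\Delta+1$. As $d^d\le n$, Theorem~\ref{thm:forbes} gives a set-multilinear
circuit for $P$ of size $(s+n)^{O(1)}$ and product-depth at most
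$\Gamma=2\Delta+2$. Merging consecutive sum gates and duplicating shared gates
turns it into a set-multilinear formula of size $(s+n)^{O(\Delta)}$, without
increasing the product-depth.

For large $n$ we have $d\ge(\log n)^{1/4}$, and hence
$d^{1/(2^\Gamma-1)}\ge\tau:=(\log n)^{4^{-\Delta-2}}$. Comparing
Theorem~\ref{thm:lst} with \eqref{eq:relrk}, and using $2^{h/2}\le n$, we get
\[
(s+n)^{O(\Delta)}\ge2^{h\tau/20},
\qquad\text{and so}\qquad
s+n\ge n^{\Omega(\tau/\Delta)} .
\]
The assumption $\Delta\le\frac14\log\log\log n$ gives
$\log\tau\ge\frac1{16}\sqrt{\log\log n}$. So for large $n$ the exponent
$\Omega(\tau/\Delta)$ exceeds $\tau^{1/4}+1$, and $s\ge n^{\tau^{1/4}}$.
Finally, $\tau^{1/4}=(\log n)^{2^{-2\Delta-6}}\ge(\log n)^{2^{-8\Delta}}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Each of $f_1,\dots,f_4$ has at least $n$ non-constant terms, and each term has
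a private variable. This is $x_i$ in $f_1$ and $f_2$, and the $z$-variable in
$f_3$ and $f_4$.

Let $L$ be a linear form in at most $n$ variables. Assign its coefficients to
that many terms, and give every other term the coefficient $1$. Set all
non-private variables to $1$, and set the private variables of the other terms
to $0$. The instance becomes $L-\beta$. Make the same substitution in a
refutation, and put $t_i=0$ for each variable that was fixed. The result is a
refutation of $L-\beta$ of the same kind, with no greater size, width or depth.

For items 1--3, take $L$ from Theorem~\ref{thm:linear}, where $m$ is the
largest even integer not exceeding $\min(n,\log_3q)$. Then $m=\Theta(n)$, and
the bounds follow.

For item 4, take $L$ from Theorem~\ref{thm:depth}. It applies because
$c(\log n)^2\ge(\log n)^{3/2}$ for large $n$. This gives the bound
$n^{(\log n)^{2^{-8\Delta}}}$ for $\Delta\le\frac14\log\log\log n$. For larger
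$\Delta$ that expression is at most $n^2$, and the bound is trivial. Indeed,
$1/f_4$ depends on each of the more than $n^2$ variables $z_{ijlr}$ that have
coefficient $1$, so every refutation must read all of them.
\end{proof}

\begin{thebibliography}{BIKPP96}

\bibitem[AGHT20]{AGHT20}
Y.~Alekseev, D.~Grigoriev, E.~A. Hirsch, and I.~Tzameret.
Semi-algebraic proofs, IPS lower bounds and the $\tau$-conjecture: can a
natural number be negative? \emph{STOC} 2020. arXiv:1911.06738.

\bibitem[BHLS26]{BHLS26}
A.~R. Behera, M.~R.~D. Hansen, N.~Limaye, and S.~Srinivasan.
Separation results for constant-depth and multilinear ideal proof systems.
arXiv:2601.06299, 2026.

\bibitem[BIKPP96]{BIKPP96}
P.~Beame, R.~Impagliazzo, J.~Kraj\'{\i}\v{c}ek, T.~Pitassi, and P.~Pudl\'ak.
Lower bounds on Hilbert's Nullstellensatz and propositional proofs.
\emph{Proc. London Math. Soc.} 73, 1996.

\bibitem[BLRS25]{BLRS25}
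A.~R. Behera, N.~Limaye, V.~Ramanathan, and S.~Srinivasan.
New bounds for the Ideal Proof System in positive characteristic.
\emph{ICALP} 2025. Theorem numbers refer to arXiv:2506.16397.

\bibitem[Cau41]{Cau41}
A.-L. Cauchy.
M\'emoire sur les fonctions altern\'ees et sur les sommes altern\'ees.
\emph{Exercices d'analyse et de physique math\'ematique} 2, 1841.

\bibitem[CGMS25]{CGMS25}
P.~Chatterjee, U.~Ghosal, P.~Mukhopadhyay, and A.~Sinhababu.
IPS lower bounds for formulas and sum of ROABPs.
\emph{FSTTCS} 2025. arXiv:2507.09515.

\bibitem[CR79]{CR79}
S.~A. Cook and R.~A. Reckhow.
The relative efficiency of propositional proof systems.
\emph{J. Symbolic Logic} 44, 1979.

\bibitem[EGLT25]{EGLT25}
T.~Elbaz, N.~Govindasamy, J.~Lu, and I.~Tzameret.
Lower bounds against the Ideal Proof System in finite fields.
arXiv:2506.17210, 2025.

\bibitem[For24]{For24}
M.~A. Forbes.
Low-depth algebraic circuit lower bounds over any field. \emph{CCC} 2024.

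\bibitem[FS13]{FS13}
M.~A. Forbes and A.~Shpilka.
Quasipolynomial-time identity testing of non-commutative and read-once
oblivious algebraic branching programs. \emph{FOCS} 2013.

\bibitem[FSTW21]{FSTW21}
M.~A. Forbes, A.~Shpilka, I.~Tzameret, and A.~Wigderson.
Proof complexity lower bounds from algebraic circuit complexity.
\emph{Theory of Computing} 17, 2021.

\bibitem[GHT22]{GHT22}
N.~Govindasamy, T.~Hakoniemi, and I.~Tzameret.
Simple hard instances for low-depth algebraic proofs.
\emph{FOCS} 2022. arXiv:2205.07175.

\bibitem[GP18]{GP18}
J.~A. Grochow and T.~Pitassi.
Circuit complexity, proof complexity, and polynomial identity testing: the
Ideal Proof System. \emph{J. ACM} 65, 2018.

\bibitem[HLT24]{HLT24}
T.~Hakoniemi, N.~Limaye, and I.~Tzameret.
Functional lower bounds in algebraic proofs: symmetry, lifting, and barriers.
\emph{STOC} 2024. arXiv:2412.20114.

\bibitem[HLT26]{HLT26}
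T.~Hakoniemi, N.~Limaye, and I.~Tzameret.
Hard CNF instances for ideal proof systems. arXiv:2605.04544, 2026.

\bibitem[LST21]{LST21}
N.~Limaye, S.~Srinivasan, and S.~Tavenas.
Superpolynomial lower bounds against low-depth algebraic circuits.
\emph{FOCS} 2021. ECCC TR21-081.

\bibitem[Nis91]{Nis91}
N.~Nisan.
Lower bounds for non-commutative computation. \emph{STOC} 1991.

\bibitem[Raz09]{Raz09}
R.~Raz.
Multi-linear formulas for permanent and determinant are of super-polynomial
size. \emph{J. ACM} 56, 2009.

\bibitem[RY09]{RY09}
R.~Raz and A.~Yehudayoff.
Lower bounds and separations for constant depth multilinear circuits.
\emph{Computational Complexity} 18, 2009.

\end{thebibliography}

\appendix
\section{Appendix: The Exact Width Bounds}
\label{app:exact}

This appendix is not needed for Theorem~\ref{thm:main}. It checks that the two
exact bounds in Section~2 of~\cite{BLRS25} are also within reach of our lemmas.

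The first bound is width $2^n$ in every order, for $f_3$ with $2n$ variables
$x_i$ and $q>\binom{2n}{n}4^n$. Since $\binom{2n}{n}4^n\ge3^{2n-1}$, and
$\binom{2n}{2}\ge2n$ for $n\ge2$, this follows from
Theorem~\ref{thm:linear}(b) with $m=2n$ by the restriction used above.

The second bound is width $2^n$ for $f_2$, when $\x$ is read before $\y$ and
$q>4^n$. It follows from the next proposition by cutting the program between
$\x$ and $\y$.

\begin{proposition}
If $q>3^n$, then there is $\alpha\in\F_q^n$ such that every inverse $g$ of
$f_2$ satisfies $\rank_{\x|\y}(g)\ge2^n$.
\end{proposition}

\begin{proof}
Take $\gamma_1,\dots,\gamma_n$ from Lemma~\ref{lem:sums}, and set
$\alpha_i=\lambda\gamma_i$ for some $\lambda\in\F_q\setminus\{0\}$. Let
$\sum_{U\subseteq[n]}c_U\prod_{i\in U}x_i$ be the unique multilinear inverse of
$\sum_i\alpha_ix_i-\beta$. By inclusion--exclusion,
\[
\lambda\,c_U=\sum_{V\subseteq U}
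\frac{(-1)^{|U\setminus V|}}{\sum_{i\in V}\gamma_i-\beta/\lambda}.
\]
By Lemma~\ref{lem:cauchy}(i) with $T=-\beta/\lambda$, this vanishes for fewer
than $2^{|U|}$ values of $\lambda$. Since $\sum_U2^{|U|}=3^n\le q-1$, some
$\lambda$ makes every $c_U$ nonzero.

For this choice, the multilinear inverse of $f_2$ is
$\sum_Uc_U\prod_{i\in U}x_iy_i$. Its coefficient matrix is diagonal, of rank
$2^n$. Any inverse $g$ becomes this polynomial when all positive exponents are
replaced by $1$. Doing so in each factor of \eqref{eq:split} does not increase
the number of terms, so $\rank_{\x|\y}(g)\ge2^n$.
\end{proof}

\end{document}
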